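\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}

\title[Vanishing theorems with almost optimal constants]{Vanishing theorems with almost optimal constants for free boundary submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $M^n$, $n\ge3$, be a compact free boundary submanifold of the Euclidean unit ball, of any codimension, with traceless second fundamental form $\Phi$, and let $1\le p\le n/2$. We show that if $\|\Phi\|^2\le 4p(n-p)/n$, then the cohomology of $M$ with arbitrary coefficients vanishes in degrees $p,\dots,n-p$. The constant previously known, for real coefficients, was $np/(n-p)$. The new constant is always within a factor $3$ of the best one, and for $p\ge31$ it differs from the best one by an error which is exponentially small in $n$. We also prove a weighted version that is sharp for all $n$ and $p$.
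\end{abstract}

\maketitle

\section{Introduction}

In 1973, Lawson and Simons \cite{LS} discovered that a closed submanifold of the unit sphere with small second fundamental form carries no stable currents, and hence no homology, in a range of degrees. Shiohama and Xu \cite{SX} and Vlachos \cite{V} later found bounds which depend on the mean curvature and are attained by products of spheres. Elworthy and Rosenberg \cite{ER} showed that the Lawson--Simons inequality needs to be strict at only one point.

The corresponding problem in the closed unit ball $\B^{n+k}\subset\R^{n+k}$ was taken up by Cavalcante, Mendes and Vit\'orio \cite{CMV}. Throughout, a \emph{free boundary submanifold} is a compact connected manifold $M^n$ with nonempty boundary, together with a smooth immersion $x:M\to\B^{n+k}$ such that $x^{-1}(\p\B^{n+k})=\p M$ and the outward unit conormal along $\p M$ is $x$. Neither minimality nor orientability is assumed. We write $A$ for the second fundamental form and $\Phi=A-\frac1n\langle\cdot,\cdot\rangle\tr A$ for its traceless part.

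\begin{theorem}[Cavalcante--Mendes--Vit\'orio, Chen--Ge]\label{old}
Let $M^n$, $n\ge3$, be a free boundary submanifold of $\B^{n+k}$ and let $1\le p\le n/2$. If $\|\Phi\|^2\le\frac{np}{n-p}$, then $H^p(M;\R)=H^{n-p}(M;\R)=0$.
\end{theorem}

This was proved in \cite{CMV} under a strict inequality, for oriented submanifolds with flat normal bundle. That paper asks whether the flatness is needed and what the best constants are. Chen and Ge \cite{CG} answered the first question and obtained the statement above (see also Onti and Vlachos \cite{OV}). They also found larger constants when $M$ is minimal or when all of $A$ is bounded, and further results in this direction appear in \cite{C2,ZC}. For a pointwise bound on $\Phi$ alone, Theorem \ref{old} is the strongest result known to us, and it is the one recorded in the 2026 survey \cite{C1}.

Here we address the second question for Theorem \ref{old}. Our first result is the following.

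\begin{theorem}\label{main}
Let $M^n$, $n\ge3$, be a free boundary submanifold of $\B^{n+k}$ and let $1\le p\le n/2$. If
$$
\|\Phi\|^2\le\frac{4p(n-p)}{n},
$$
then, for every Abelian group $G$,
$$
H^j(M;G)=H^j(M,\p M;G)=0,\qquad p\le j\le n-p,
$$
and the same is true in homology.
\end{theorem}

The constant of Theorem \ref{old} is thus multiplied by $4(1-p/n)^2$. This factor exceeds $1$ unless $p=n/2$, and it tends to $4$ as $p/n\to0$. For $p=1$ we also control the fundamental group.

\begin{corollary}\label{cor}
Let $M^n$, $n\ge3$, be a free boundary submanifold of $\B^{n+k}$ with $\|\Phi\|^2\le\frac{4(n-1)}{n}$. Then $M$ is contractible. It is diffeomorphic to $\B^n$ if $n=3$, and also if $n\ge6$ and $\|\Phi\|^2<\frac{4(n-2)}{n-1}$ along $\p M$.
\end{corollary}

Let $C(n,p)$ be the best constant for Theorem \ref{old}, that is, the infimum of $\max_M\|\Phi\|^2$ over all free boundary submanifolds $M^n$, of any codimension, with $H^p(M;\R)\ne0$ or $H^{n-p}(M;\R)\neq0$. From now on we put
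$$
m=\frac{p(n-p)}{n}.
$$
Our second result shows that Theorem \ref{main} leaves very little room for improvement.

\begin{theorem}\label{best}
For all $n\ge3$ and $1\le p\le n/2$, we have $4m\le C(n,p)<12m$. If $m>30$, then
$$
4m\le C(n,p)\le 4m\,\frac{1+\theta}{1-\theta},\qquad\text{where }\ \theta=\Big(\frac{30}{m}\Big)^{\frac{n-p}{2}}.
$$
In particular, there is an absolute constant $c>0$ such that, as $n\to\infty$,
$$
C(n,p)=\frac{4p(n-p)}{n}+O(e^{-cn})\qquad\text{uniformly for }31\le p\le\frac n2.
$$
\end{theorem}

The examples behind the upper bounds are orientable and have flat normal bundle and codimension at most two. So Theorem \ref{best} also holds in the class considered in \cite{CMV}.

Theorem \ref{main} is a special case of a weighted statement which is exactly sharp. Consider the conformal diffeomorphism onto the closed upper hemisphere
$$
\Pi:\B^{n+k}\to\Sp^{n+k}_+,\qquad \Pi(x)=\Big(\frac{2x}{1+\|x\|^2},\frac{1-\|x\|^2}{1+\|x\|^2}\Big),
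$$
and, for $k=1$ and $1\le j\le n-1$, the free boundary hypersurfaces
$$
\mathcal C_j=\Pi^{-1}\big(\Sp^j(1/\sqrt2)\times\Sp^{n-j}_+(1/\sqrt2)\big)\subset\B^{n+1}.
$$

\begin{theorem}\label{weighted}
Let $M^n$, $n\ge3$, be a free boundary submanifold of $\B^{n+k}$, let $1\le p\le n/2$, and suppose that
\begin{equation}\label{pinch}
(1+\|x\|^2)^2\,\|\Phi\|^2\le\frac{16p(n-p)}{n}\quad\text{on }M.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{pinch} is strict at some point, the conclusion of Theorem \ref{main} holds.
\item[(b)] For $\mathcal C_p$ and $\mathcal C_{n-p}$, equality holds in \eqref{pinch} and that conclusion fails.
\item[(c)] If $n\ne4$ and the conclusion fails for $M$, then, up to an orthogonal transformation, $x$ is a covering map onto $\mathcal C_p$ or $\mathcal C_{n-p}$.
\end{enumerate}
\end{theorem}

The proofs in \cite{CMV,CG} combine the Bochner formula with a Hardy inequality. We use instead the conformal invariance of $\Phi$ and of the free boundary condition. Reflecting $\Pi(M)$ in the equator gives a closed $C^2$ submanifold of the sphere, to which the method of \cite{LS,ER} applies.

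One might expect this to waste a definite factor in Theorem \ref{main}, since on $\mathcal C_p$ the maximum of $\|\Phi\|^2$ is almost $12m$. Theorem \ref{best} shows that it does not when $m$ is large. We deform $\Sp^p(1/\sqrt2)\times\Sp^{n-p}(1/\sqrt2)$, at an exponentially small cost in $\max\|\Phi\|^2$, until it contains an umbilical cap. We then replace the cap by a neck which ends orthogonally on a slightly larger sphere.

\medskip
{\bf Open questions:} {\it We do not determine the exact value of $C(n,p)$. Is it always larger than $4m$? What is its asymptotic behavior for fixed $p\le30$? Does Theorem \ref{weighted}(c) hold for $n=4$?}

\section{Preliminaries}

If the ambient metric is multiplied by $\rho^2$, for a positive function $\rho$, then $A$ changes by a pure trace term. Hence $\Phi$ is unchanged as a normal-valued tensor, and its norm becomes
\begin{equation}\label{conf}
\|\tilde\Phi\|=\rho^{-1}\|\Phi\|.
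\end{equation}
Also, a submanifold of a round sphere has the same $\Phi$ in the sphere and in the surrounding Euclidean space.

In this section, $y:N^n\to\Sp^d\subset\R^{d+1}$ is a $C^2$ immersion into the unit sphere, $g$ is the induced metric, and $A$ is the second fundamental form in $\Sp^d$. We fix $1\le p\le n/2$. Given a tangent $j$-plane $\xi$, choose an orthonormal basis $e_1,\dots,e_n$ whose first $j$ vectors span $\xi$, write $A_{il}=A(e_i,e_l)$, and define the Lawson--Simons quantity
$$
Q(\xi)=\sum_{i\le j<l}\big(1+\langle A_{ii},A_{ll}\rangle-2\|A_{il}\|^2\big).
$$
Let $W:N\to\R$ be the pointwise minimum of $Q(\xi)$ over all planes with $p\le\dim\xi\le n-p$. It depends continuously on the $2$-jet of $y$.

We call a point of $N$ a \emph{Clifford point} if at that point $A=\langle P\cdot,\cdot\rangle\eta$, where $\eta$ is a unit normal vector and $P$ is a symmetric involution whose eigenspaces have dimensions $p$ and $n-p$. At such a point $\|\Phi\|^2=4m$.

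The first lemma is a form of the estimates in \cite{SX,V} in which the mean curvature does not appear. Indeed, $4m$ is the minimum, over all values of the mean curvature, of the bound on $\|\Phi\|^2$ used in \cite{V}.

\begin{lemma}\label{algebra}
Suppose that $\|\Phi\|^2\le4m$ at a point. Then the following hold there.
\begin{enumerate}
\item[(i)] If $n\ge4$, then $W\ge0$, and $W>0$ if $\|\Phi\|^2<4m$.
\item[(ii)] If $n\ge5$ and $W=0$, the point is a Clifford point.
\item[(iii)] If $n=3$, then $\Ric\ge0$, and $\Ric>0$ unless the point is a Clifford point.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $j$-plane $\xi$, put $a=\frac1j\tr_\xi A$, $b=\frac1{n-j}\tr_{\xi^\perp}A$ and $\mu=\sum_{i\le j<l}\|A_{il}\|^2$. Let $D$ be the sum of the squared norms of the traceless parts of $A|_\xi$ and $A|_{\xi^\perp}$. Then
$$
\|\Phi\|^2=D+2\mu+\frac{j(n-j)}{n}\|a-b\|^2,\qquad Q(\xi)=j(n-j)(1+\langle a,b\rangle)-2\mu.
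$$
Since $4\langle a,b\rangle=\|a+b\|^2-\|a-b\|^2$, we get
\begin{equation}\label{identity}
Q(\xi)=\Big(j(n-j)-\frac n4\|\Phi\|^2\Big)+\frac n4D+\frac{n-4}{2}\mu+\frac{j(n-j)}4\|a+b\|^2.
\end{equation}
For $p\le j\le n-p$ we have $j(n-j)\ge nm$, and (i) follows.

If $n\ge5$ and $Q(\xi)=0$, all four terms vanish. Thus $j\in\{p,n-p\}$, $\|\Phi\|^2=4m$, $D=\mu=0$ and $b=-a$. These force $\|a\|=1$, which proves (ii).

If $n=3$, then $p=1$. For $\xi=\R e_1$, the Gauss equation gives $\Ric(e_1,e_1)=Q(\xi)+\mu$. This is the right side of \eqref{identity} with the coefficient of $\mu$ replaced by $\frac12$, and the same reasoning proves (iii).
\end{proof}

For smooth immersions, the homological part of the next lemma is due to Lawson and Simons \cite{LS} when $W>0$. Elworthy and Rosenberg \cite{ER} relaxed pointwise positivity to positivity of a Schr\"odinger operator, using stochastic flows. We need the result for $C^2$ immersions, so we include a proof, in which a weighted mass replaces the stochastic flow.

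\begin{lemma}[Lawson--Simons, Elworthy--Rosenberg]\label{stable}
Let $N$ be closed and connected, and suppose that $W\ge0$ and $W\not\equiv0$. Then $H_j(N;G)=H^j(N;G)=0$ for $p\le j\le n-p$ and every Abelian group $G$. If $p=1$, then $N$ is simply connected.
\end{lemma}

\begin{proof}
The infimum $\lambda$ of $\int_N(\|\nabla u\|^2+Wu^2)$ subject to $\int_Nu^2=1$ is attained, and hence it is positive. It stays positive under uniformly small changes of $g$ and $W$. Approximating $y$ in $C^2$, we may therefore assume that $y$ is smooth, keeping only the hypothesis $\lambda>0$. Let $u_0>0$ be the first eigenfunction of $-\Delta+W_0$, where $W_0$ is a smooth function with $W-\lambda/2\le W_0\le W$. Then $u=u_0$ is smooth and
\begin{equation}\label{super}
\Delta u-Wu<0.
\end{equation}

Let $\bar A=A-g\,y$ be the second fundamental form of $N$ in $\R^{d+1}$. For $a\in\R^{d+1}$, let $V=a^\top$, let $\psi_t$ be its flow, and let $S=\nabla V=\langle\bar A,a\rangle$. At $t=0$, the first two derivatives of $\psi_t^*g$ are $2S$ and $2\nabla_VS+4S^2$. So the Jacobian $J_t$ of $\psi_t$ on a $j$-plane $\xi$ satisfies
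$$
J_0'=\tr_\xi S,\qquad J_0''=(\tr_\xi S)^2+2\sum_{i\le j<l}S_{il}^2+\tr_\xi\nabla_VS.
$$
Consequently,
$$
\frac{d^2}{dt^2}\Big|_{t=0}(u\circ\psi_t)J_t=\nabla^2u(V,V)+\langle\nabla u,SV\rangle+2\langle\nabla u,V\rangle\tr_\xi S+uJ_0''.
$$
This is a quadratic form in $a$. At a given point, we compute its trace in an orthonormal basis made of tangent and normal vectors. If $a$ is normal, then $V=0$. If $a$ is tangent, then $S=0$ and $\nabla_VS=-\langle\bar A,\bar A(a,a)\rangle$. The trace is therefore
\begin{equation}\label{trace}
\Delta u+u\Big(\|\tr_\xi\bar A\|^2+2\sum_{i\le j<l}\|\bar A_{il}\|^2-\langle\tr_\xi\bar A,\tr\bar A\rangle\Big)=\Delta u-Q(\xi)u.
\end{equation}
By \eqref{super}, it is negative for $p\le j\le n-p$.

Let $G$ be $\Z$ or $\Z_\ell$, with $\ell$ prime. By the theorems of Federer and Fleming \cite{FF,F}, each class in $H_j(N;G)$ contains a rectifiable cycle $\Gamma$ of least mass for the metric $u^{2/j}g$. In this metric, the mass of the homologous cycle $(\psi_t)_\#\Gamma$ is $\int(u\circ\psi_t)J_t\,d\|\Gamma\|$, where $\|\Gamma\|$ is the mass measure for $g$. Its second derivative at $t=0$ is nonnegative for every $a$. Summing over a fixed orthonormal basis of $\R^{d+1}$ and using \eqref{trace}, we find $\Gamma=0$.

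Thus $H_j(N;\Z)=H_j(N;\Z_\ell)=0$ for all primes $\ell$. By the universal coefficient theorem, $H_{j-1}(N;\Z)$ is free, and then $H_j(N;G)=H^j(N;G)=0$ for every $G$.

Finally, if $p=1$ and $\pi_1(N)\ne1$, the same computation contradicts the existence of a shortest noncontractible closed curve for the metric $u^2g$.
\end{proof}

The equality case rests on a standard use of the Codazzi equation.

\begin{lemma}\label{clifford}
Suppose that $y$ is smooth, $N$ is connected (possibly with boundary), and every point is a Clifford point. Then there are orthogonal subspaces $L_+,L_-\subset\R^{d+1}$, of dimensions $p+1$ and $n-p+1$ in some order, such that $y=y_++y_-$ with $y_\pm\in L_\pm$ and $\|y_\pm\|^2=\frac12$.
\end{lemma}

\begin{proof}
Locally, $\eta$ and $P$ can be chosen smooth. The component of the Codazzi equation orthogonal to $\eta$ is $\langle PY,Z\rangle\nabla^\perp_X\eta=\langle PX,Z\rangle\nabla_Y^\perp\eta$. Taking a unit vector $Y\perp X$ and $Z=PY$, we get $\nabla^\perp\eta=0$.

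The component along $\eta$ says that $\langle(\nabla_XP)Y,Z\rangle$ is totally symmetric. As $\nabla_XP$ anticommutes with $P$, this tensor vanishes when two of its arguments lie in the same eigenspace $E_\pm=\ker(P\mp I)$. Hence $\nabla P=0$.

Put $y_\pm=\frac12(y\mp\eta)$. These vectors are orthogonal and have squared norm $\frac12$. Moreover, $dy_\pm$ is the projection onto $E_\pm$, and the Euclidean second fundamental form satisfies $\bar A(X,Y)=-2\langle X,Y\rangle y_\pm$ for $Y\in E_\pm$. So the spaces $L_\pm=E_\pm\oplus\R y_\pm$ are locally constant. The unordered pair $\{L_+,L_-\}$ does not depend on the sign of $\eta$, and thus it is constant on $N$.
\end{proof}

In dimension three we will also need a splitting theorem \cite[Theorem B]{K}.

\begin{lemma}[Kasue]\label{kasue}
Let $X$ be a complete connected Riemannian manifold with $\Ric\ge0$ and totally geodesic boundary. If $\p X$ is disconnected and has a compact component $\Sigma$, then $X$ is isometric to the product of $\Sigma$ with a compact interval. In particular, $\Ric$ is nowhere positive definite.
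\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{weighted}}

If $\|\Phi\|^2\le4m$, then \eqref{pinch} holds, and it is strict in the interior of $M$. So it suffices to prove Theorem \ref{weighted}.

Let $y=\Pi\circ x$. The conformal factor of $\Pi$ is $\rho=2/(1+\|x\|^2)$. By \eqref{conf}, hypothesis \eqref{pinch} says exactly that the traceless second fundamental form of $y$ satisfies
$$
\|\tilde\Phi\|^2\le4m.
$$
In this section, $W$ and $\Ric$ refer to $y$. Let $e_0$ be the pole of the hemisphere. Since $\Pi$ preserves angles, the inward unit conormal of $y$ along $\p M$ is the constant vector $e_0$. In particular, $\p M$ is totally geodesic for the metric induced by $y$.

\begin{claim}\label{high}
If $n\ge4$ and $W\not\equiv0$, the conclusion of Theorem \ref{main} holds. If moreover $p=1$, then $M$ is simply connected.
\end{claim}

Let $t=\langle y,e_0\rangle$. The flow of $\nabla t/\|\nabla t\|^2$ gives a collar $\p M\times[0,\delta)$ on which
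$$
y(z,t)=(Y(z,t),t),\qquad \p_tY(z,0)=0.
$$
Let $N=M\cup_{\p M}M'$ be the double of $M$, with the smooth structure defined by this collar. Extend $y$ to $M'$ by reflection in the equator. Near $\p M$ the extension is $(Y(z,|t|),t)$, which is a $C^2$ immersion because $\p_tY(z,0)=0$. By Lemma \ref{algebra}(i), $W\ge0$ on $N$, so Lemma \ref{stable} applies to $N$.

The folding map retracts $N$ onto $M'$. Hence the exact sequence of the pair $(N,M')$ splits, and excision gives
$$
H^j(N;G)\cong H^j(M;G)\oplus H^j(M,\p M;G).
$$
The same holds in homology, and $\pi_1(M)$ injects into $\pi_1(N)$. The claim follows.

\begin{claim}\label{three}
If $n=3$ and $\Ric>0$ at some point, then $M$ is diffeomorphic to $\B^3$.
\end{claim}

By Lemma \ref{algebra}(iii), $\Ric\ge0$. Since $\p M$ is totally geodesic, a harmonic $1$-form $\omega$ tangential to the boundary satisfies $\int_M(\|\nabla\omega\|^2+\Ric(\omega,\omega))=0$. It is therefore parallel and vanishes somewhere, so $b_1(M)=0$. Thus
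$$
\chi(\p M)=2\chi(M)=2(1+b_2(M))\ge2.
$$
By Lemma \ref{kasue}, $\p M$ is connected, and so it is a $2$-sphere. The boundary of the universal cover of $M$ then consists of one $2$-sphere for each element of $\pi_1(M)$. Applying Lemma \ref{kasue} to this cover, we get $\pi_1(M)=1$. After capping off $\p M$, the claim follows from Perelman's solution of the Poincar\'e conjecture \cite{MT}.

\medskip
Assertion (a) follows from the two claims and Lemma \ref{algebra}. For (b), note that every point of $\Pi(\mathcal C_j)$, $j\in\{p,n-p\}$, is a Clifford point, and that $H^j(\mathcal C_j;\R)\neq0$.

It remains to prove (c). If $n\ne4$ and the conclusion fails, the two claims and Lemma \ref{algebra} show that every point of $M$ is a Clifford point of $y$. Let $L_\pm$ and $y_\pm$ be given by Lemma \ref{clifford}. Along $\p M$, the vector $e_0$ is tangent to $M$. Hence $e_0\in L_+\oplus L_-$ and
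$$
\langle e_0,y_+\rangle=\langle e_0,y_-\rangle=0\quad\text{on }\p M.
$$
If both components of $e_0$ were nonzero, these equations would confine $y(\p M)$ to a manifold of dimension $n-2$, which is impossible. So $e_0$ lies in $L_+$ or in $L_-$.

After an orthogonal transformation fixing $e_0$, the map $y$ is then a local diffeomorphism from $M$ to $\Sp^j(1/\sqrt2)\times\Sp^{n-j}_+(1/\sqrt2)$, with $j\in\{p,n-p\}$, which takes interior to interior and boundary to boundary. Since $M$ is compact, it is a covering map. \qed

\section{Proof of Theorem \ref{best}}

Theorem \ref{main} gives $C(n,p)\ge4m$. On $\mathcal C_p$ we have $\rho=1+\langle\Pi(x),e_0\rangle\le1+1/\sqrt2$, and therefore
$$
C(n,p)\le4m(1+1/\sqrt2)^2=(6+4\sqrt2)m<12m.
$$

Now assume that $m>30$, and put
$$
q=n-p,\qquad\varepsilon=\frac{\theta}{1-\theta},\qquad T=\log(0.27\sqrt m),\qquad s_0=\frac{2.6}{\sqrt m}.
$$
Then $1+2\varepsilon=\frac{1+\theta}{1-\theta}$, and
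\begin{equation}\label{numbers}
s_0<\frac12,\qquad s_0<\frac{e^{-T}}{\sqrt2},\qquad\frac5{s_0}<2\sqrt m.
\end{equation}
We construct in turn a cutoff function, a closed hypersurface of $\Sp^{n+1}$, and the free boundary submanifold.

\begin{claim}\label{cutoff}
There is a smooth function $v:\R\to[0,1]$, equal to $0$ on $(-\infty,-T]$ and to $1$ on a neighborhood of $[0,\infty)$, such that
$$
E(v,v'):=v^2+\frac2q\,vv'+\frac1m\,(v')^2\le1+2\varepsilon.
$$
\end{claim}

Write $w=1+\varepsilon-v$ and consider the equation
$$
\frac1{v'}=\frac1{qw}+\frac1{\sqrt{mw}}.
$$
Its solution increases from $0$ to $1$ in time
$$
T_0=\frac1q\log\frac{1+\varepsilon}{\varepsilon}+\frac{2(\sqrt{1+\varepsilon}-\sqrt\varepsilon)}{\sqrt m}<\frac12\log\frac m{30}+\frac2{\sqrt{30}}<T.
$$
Here we used $(1+\varepsilon)/\varepsilon=1/\theta$ and $e^{2/\sqrt{30}}/\sqrt{30}<0.264$. The positive numbers $\alpha=v'/(qw)$ and $\beta=v'/\sqrt{mw}$ add up to $1$, so that $2v\alpha+\beta^2\le1+v$. Hence, along this solution,
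$$
E=v^2+w(2v\alpha+\beta^2)\le v^2+(1+\varepsilon-v)(1+v)=1+\varepsilon(1+v)\le1+2\varepsilon.
$$

Place the solution on a compact subinterval of $(-T,0)$ and extend it by the constants $0$ and $1$. This gives a Lipschitz function which satisfies the inequality almost everywhere. Since $m\le q^2$, the quadratic form $E$ is convex. By Jensen's inequality, convolution with a nonnegative mollifier of small support preserves the bound, and the claim is proved.

\begin{claim}\label{closed}
There is a smooth hypersurface $N\subset\Sp^{n+1}$, diffeomorphic to $\Sp^p\times\Sp^q$, with $\|\Phi\|^2\le4m(1+2\varepsilon)$, which contains a cap of a round $n$-sphere bounded by an $(n-1)$-sphere of radius greater than $s_0$.
\end{claim}

We work in the cylinder $\Sp^n\times\R$. The map $(\omega,\tau)\mapsto(\omega\sech\tau,\tanh\tau)$ sends it conformally into $\Sp^{n+1}$, with conformal factor $\sech\tau$. Write
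$$
\omega=(\omega_1\cos\phi,\ \omega_2\sin\phi),\qquad\omega_1\in\Sp^p,\quad\omega_2\in\Sp^{q-1}.
$$
For $0\le\phi\le\pi/4$, define
$$
\sigma(\phi)=\sqrt2\,v(\log\tan\phi)\sin\phi,\qquad f(\phi)=\int_\phi^{\pi/4}\frac{\sigma}{\sqrt{1-\sigma^2}},
$$
and let $N=\{\phi\le\pi/4,\ \tau=\pm f(\phi)\}$.

If $v$ is replaced by $1$, then $f$ becomes the function $f_0\ge0$ given by $\cosh f_0=\sqrt2\cos\phi$, and $N$ becomes $\Sp^p(1/\sqrt2)\times\Sp^q(1/\sqrt2)$. For our $v$, we have $0<f\le f_0$ on $[0,\pi/4)$ and $f=f_0$ near $\pi/4$. Also, $f$ is constant on $[0,\phi_0]$, where $\tan\phi_0=e^{-T}$. So $N$ is smooth and diffeomorphic to $\Sp^p\times\Sp^q$, and
\begin{equation}\label{below}
\cosh^2f\le2\cos^2\phi.
\end{equation}

In the cylinder, $\sigma\p_\phi\pm\sqrt{1-\sigma^2}\,\p_\tau$ is a unit normal to $N$. Up to a common sign, the principal curvatures are
$$
-\sigma\tan\phi,\qquad\sigma\cot\phi,\qquad d\sigma/d\phi,
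$$
with multiplicities $p$, $q-1$ and $1$. Subtracting $\sigma\cot\phi$ from all of them does not change the traceless part. It leaves $\sqrt2/\cos\phi$ times the numbers $-v$, $0$ and $v'$, where $v$ and $v'$ are evaluated at $\log\tan\phi$. By \eqref{conf} and \eqref{below}, in $\Sp^{n+1}$ we have
\begin{align*}
\|\Phi\|^2&=\frac{2\cosh^2f}{\cos^2\phi}\Big(pv^2+(v')^2-\frac{(v'-pv)^2}{n}\Big)\\
&\le4\Big(mv^2+\frac{2m}{q}vv'+\frac{n-1}{n}(v')^2\Big)\le4m\,E(v,v')\le4m(1+2\varepsilon).
\end{align*}

Finally, the part of $N$ where $\phi\le\phi_0$ and $\tau>0$ lies in a round sphere of radius $R=\sech f(\phi_0)$. It contains a cap of angular radius $\phi_0$ centered at a point with $\phi=0$. By \eqref{below} and \eqref{numbers}, the boundary of this cap has radius
$$
R\sin\phi_0\ge\frac{\tan\phi_0}{\sqrt2}>s_0.
$$

\begin{claim}\label{neck}
For each $\delta>0$, the complement of an open ball in $\Sp^p\times\Sp^q$ has a free boundary immersion into $\B^{n+2}$ with flat normal bundle and
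$$
\|\Phi\|^2\le4m(1+2\varepsilon)(1+\delta)^2.
$$
\end{claim}

A regular curve $\gamma=(s,z)$ in $(0,\infty)\times\R^2$ generates the immersed submanifold $\{(s\omega,z):\omega\in\Sp^{n-1}\}$ of $\R^n\times\R^2$. Its second fundamental form is diagonal. In the direction of $\gamma$ it equals the curvature vector $\kappa$ of $\gamma$, and in the other $n-1$ directions it equals $-\p_s^\perp/s$. So the normal bundle is flat, and
\begin{equation}\label{rot}
\|\Phi\|=\sqrt{\frac{n-1}{n}}\,\Big\|\kappa+\frac{\p_s^\perp}{s}\Big\|\le\|\kappa\|+\frac1s.
\end{equation}

After a rotation of $\R^{n+2}$, the cap of Claim \ref{closed} is generated in this way by an arc of a circle of radius $R>s_0$. The arc lies in the unit sphere of $\R^3$ and ends on $\{s=0\}$. Let $X$ be its point with $s=s_0$, and let $U$ be the unit tangent at $X$ pointing towards that end. The vectors $X$ and $U$ are orthonormal. Put $r=s_0/3$, and replace the part of the arc beyond $X$ by
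$$
\gamma(t)=(1-r)X+r(X\cos t+U\sin t),\qquad0\le t\le t_1,
$$
where $t_1\in(\pi,2\pi)$ is determined by $\cos t_1=-r/(1-r)$.

This curve stays in the closed unit ball. At $t=t_1$, both $\gamma$ and $\gamma'$ are orthogonal to $X\cos t_1+U\sin t_1$, and $\langle\gamma,\gamma'\rangle=-r(1-r)\sin t_1>0$. Thus $\gamma'(t_1)$ is a positive multiple of $\gamma(t_1)$. We continue along the ray from the origin through $\gamma(t_1)$ until it reaches the sphere of radius $1+\delta$.

The resulting curve is $C^1$ and piecewise smooth in arc length, with curvature at most $3/s_0$. On the new circular arc,
$$
s\ge(1-r)s_0-r=\frac{s_0(2-s_0)}3\ge\frac{s_0}2,
$$
and $s$ increases along the ray. Now mollify the curve near the two junctions. This can be done with an arbitrarily small change in $C^1$ and an arbitrarily small increase in the maximum of the curvature. Since $5/s_0<2\sqrt m$, inequality \eqref{rot} then gives $\|\Phi\|^2<4m$ on the whole modified part.

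We have replaced a ball in $N$ by a collar. The submanifold so obtained lies in the ball of radius $1+\delta$. It touches the boundary sphere only along its own boundary, and does so orthogonally. The unmodified part is a hypersurface of $\Sp^{n+1}$, so it too has flat normal bundle. Scaling by $(1+\delta)^{-1}$ proves the claim.

\medskip
The manifold in Claim \ref{neck} has nonzero real cohomology in degrees $p$ and $q$. Letting $\delta\to0$, we obtain
$$
C(n,p)\le4m(1+2\varepsilon)=4m\,\frac{1+\theta}{1-\theta}.
$$
If $31\le p\le n/2$ and $n$ is large, then $61/2\le m\le n/4$, and hence $\theta\le(60/61)^{n/4}$. This gives the last assertion of the theorem. \qed

\begin{remark}
The constant $4m$ is asymptotically optimal as $m\to\infty$ even among embedded hypersurfaces. In the quadrant $\{r>0,\ s\ge0\}$, follow the unit circle from $(1,0)$ to $(1,1)/\sqrt2$. Then follow the externally tangent circle of small radius $\delta$ until the velocity is radial, which happens at distance $\sqrt{1+2\delta}$ from the origin. Smooth the junction and let $O(p+1)\times O(q)$ act. After scaling, this gives a free boundary hypersurface diffeomorphic to $\Sp^p\times\B^q$.

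The first part is umbilical. On the rest, if $(\nu_r,\nu_s)$ is the unit normal of the curve, the principal curvatures are $\nu_r/r$, $\nu_s/s$ and $O(1/\delta)$, with multiplicities $p$, $q-1$ and $1$. The first two differ by at most $(r^{-2}+s^{-2})^{1/2}=2+O(\delta)$. Hence $\|\Phi\|^2\le4m+O(m\delta+\delta^{-2})$, with absolute implied constants. For $\delta=m^{-1/3}$, this is $4m+O(m^{2/3})$.
\end{remark}

\section{Proof of Corollary \ref{cor}}

Inequality \eqref{pinch} holds with $p=1$, strictly in the interior of $M$. If $n=3$, the result follows from Lemma \ref{algebra}(iii) and Claim \ref{three}.

If $n\ge4$, Lemma \ref{algebra}(i) and Claim \ref{high} show that $M$ is simply connected and that $H_j(M;\Z)=0$ for $1\le j\le n-1$. Also $H_n(M;\Z)=0$, because $\p M\neq\emptyset$. So $M$ is contractible, by the theorems of Hurewicz and Whitehead. Since $H_1(M,\p M;\Z)=0$, the boundary is connected.

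Suppose now that $n\ge6$ and that $\|\Phi\|^2<\frac{4(n-2)}{n-1}$ along $\p M$. By the free boundary condition, the normal spaces of $\p M$ in $\Sp^{n+k-1}$ are those of $M$ in $\R^{n+k}$. The second fundamental form of $\p M$ in the sphere is therefore the restriction of $A$, and its traceless part has norm at most $\|\Phi\|$. Lemmas \ref{algebra} and \ref{stable}, in dimension $n-1$ and with $p=1$, show that $\p M$ is simply connected. By Smale's theorem \cite[\S9, Proposition A]{M}, a compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a ball. \qed

\end{document}
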